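\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\overline{\mathcal Z}{}}
\newcommand{\oZ}{\mathring{\mathcal Z}{}}
\newcommand{\oX}{\mathring X{}}
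\newcommand{\gM}{\mathfrak M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gp}{\mathfrak p}
\newcommand{\pM}{\mathbf m}
\newcommand{\pB}{\mathbf b}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bFF}{\overline{\mathbb F}}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunb}{\overline{\on{Bun}}{}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\FS}{\widetilde{\on{FS}}{}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\HH}{\on{H}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\gys}{\on{gys}}
\newcommand{\add}{\on{add}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iso}{\,\widetilde\to\,}

\begin{document}

\title[From twisted Whittaker sheaves to factorizable sheaves]{From twisted Whittaker sheaves to factorizable sheaves: transversality and a rank one induction}
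\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\sssec{Motivation}
For a reductive group $G$ with metaplectic data, Lysenko \cite{L} defines a functor $\bFF$ on the twisted Whittaker category $\Whit^\kappa_n$. One tensors with the twisted intersection cohomology sheaf $\IC_\zeta$ of Drinfeld's compactification and integrates over a compactified Zastava space. This is the geometric counterpart of restriction from the big quantum group to the small one.

The main theorem of that paper (\cite{L}, Theorem~4.11.5) says that $\bFF$ takes values in factorizable sheaves, is exact, and commutes with Verdier duality. Its hypothesis is a local vanishing statement called the subtop cohomology property. We give a short proof of the theorem, and we determine when the hypothesis holds.

\sssec{Main results}
The definitions are recalled below. Let $\varrho$ be the quadratic form attached to the metaplectic data. For a simple coroot $\alpha_i$ let $\delta_i$ be the denominator of $\varrho(\alpha_i)$. Call $\varrho$ \emph{non-degenerate} if $\delta_i>1$ for all $i$. Verdier duality is always understood to invert the characters $\psi$ and $\zeta$.

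\begin{ThmA} Let $n\ge 0$.\\
i) For every $\varrho$, the functor $\bFF$ is exact for the perverse t-structures and commutes with Verdier duality on $\Whit^\kappa_n$.\\
ii) If $\varrho$ is non-degenerate and has the subtop cohomology property, then $\bFF$ gives an exact functor $\Whit^\kappa_n\to\FS^\kappa_n$ commuting with Verdier duality.
\end{ThmA}

Non-degeneracy is also assumed in \cite{L}, through Proposition~4.11.1 there. It cannot be dropped (Remark~\ref{Rem_degenerate}).

\begin{ThmB} A non-degenerate $\varrho$ has the subtop cohomology property if and only if $G$ has no simple factor of type $G_2$ on whose short coroots $\varrho$ has denominator $2$.
\end{ThmB}

So Conjecture~1.1.2 of \cite{L}, which predicts the property for all non-degenerate $\varrho$, fails for the double cover of $G_2$ and holds in every other case.

\sssec{Earlier proofs}
The proof of Theorem~A in \cite{L} rests on two substantial results. One is the computation of the stalks of $\IC_\zeta$ in terms of the metaplectic dual group \cite{L2}. The other is Campbell's theorem \cite{C} that $\IC_\zeta$ is locally acyclic over $\Bun_G$ in large degrees, proved with a resolution of singularities by stable maps. The proof also needs an extension of the formalism of local acyclicity, and an additional argument for factorization given in the erratum to \cite{L}. A local version of the functor, based on the semi-infinite IC sheaf, is studied in \cite{GL}.

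The subtop cohomology property is proved in \cite{L} for most $\varrho$, using crystals and a check of each root system. Gaitsgory \cite{G2} extended it to the parameters that ``avoid small torsion'', using the quantum Frobenius and the structure theory of quantum groups.

We use none of these results. From \cite{L} we take only definitions.

\sssec{Method}
The compactified Zastava space is open in a fibre product $\gM\times_{\Bun_G}\Bunb_{B^-}$. We move the first factor by modifications along $U$, and the second by modifications along $B^-$, at a few auxiliary points of the curve. Since $\mathfrak u+\mathfrak b^-=\fg$, this gives a \emph{smooth} map to $\gM\times\Bunb_{B^-}$ (Lemma~\ref{Lm_smooth}). It follows that the integrand of $\bFF$ is an intermediate extension, which yields duality and factorization. The only information needed about the stalks of $\IC_\zeta$ is the support condition in its definition. Theorem~B is proved by an induction in which each step uses one simple root and a Gauss sum.

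These ideas have precedents. Lemma~\ref{Lm_smooth} is a version of Kleiman's transversality argument; for flag varieties the corresponding local product structure is in \cite{KWY}. Modifications at moving points are used in (\cite{BG}, Section~5) to prove local acyclicity over $\Bun_T$. Factorization on the uncompactified space is proved as in (\cite{G1}, Proposition~4.13), and the erratum to \cite{L} already propagates it by an intermediate extension. Section~\ref{Sec_simple} follows the computation in (\cite{L}, Section~4.3).

Rank one Levi subgroups also appear in (\cite{L}, Section~1), where one projects from the side of $B$. We project from the side of $B^-$. The resulting recursion is a cohomological analog of the recurrences for $p$-parts of Weyl group multiple Dirichlet series \cite{CFG}. The exception in type $G_2$ matches the extra generator of the small quantum group at a fourth root of unity found by Lentner \cite{Le}.

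\sssec{Notation}
We keep the setting of \cite{L}. The field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth projective connected curve with a square root of its canonical bundle $\Omega$. Put $\cO=k[[t]]$, $F=k((t))$. The group $G$ is connected reductive with $[G,G]$ simply-connected. We fix opposite Borel subgroups $B=TU$, $B^-=TU^-$ and root subgroups $x_{\check\beta}:\A^1\to G$.

The coweight lattice is $\Lambda$, ordered by the positive coroots. The simple coroots and roots are $\alpha_i$ and $\check\alpha_i$. The half-sums of positive coroots and roots are $\rho$ and $\check\rho$. Put $d_G=\dim\Bun_G$.

We use $\Qlb$-sheaves and ignore Tate twists. The Artin--Schreier sheaf is $\cL_\psi$.

Put $\cE=\Omega^\rho\times_TG$. A \emph{modification of $\cE$ along} a finite set $\Sigma\subset X$ is a $G$-torsor $\cE'$ identified with $\cE$ off $\Sigma$. If a $G$-torsor $\cF$ is identified with $\cE$ on the formal neighbourhood of $\Sigma$, write $\cF\star\cE'$ for the torsor that equals $\cF$ off $\Sigma$ and $\cE'$ near $\Sigma$. The same notation is used in families.

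\sssec{Input data}
The metaplectic data of \cite{L} provide an integer $N$ invertible in $k$, an injective character $\zeta:\mu_N(k)\to\Qlb^*$, and a Weyl-invariant even form $\bar\kappa$ on $\Lambda$. One sets $\varrho(\mu)=\bar\kappa(\mu,\mu)/2N$. By invariance,
\begin{equation}\label{eq_inv}
\bar\kappa(\alpha_i,\cdot)=N\varrho(\alpha_i)\,\check\alpha_i .
\end{equation}

They also provide a line bundle $\cP$ on $\Bun_G$, trivialized at $\cE$ and denoted ${}^\omega\cL^{\bar\kappa}$ in \cite{L}. It is a product of determinant line bundles and a factorization line bundle coming from $G/[G,G]$. We use the following features of its construction.
\begin{itemize}
\item[(P1)] A reduction of $\cF$ to $B$ or $B^-$, with induced $T$-torsor $\cF_T$, gives $\cP_\cF\iso\cP_{\cF_T}$.
\item[(P2)] One has $\cP_{\cF\star\cE'}\iso\cP_\cF\otimes\cP_{\cE'}$. These isomorphisms are compatible with (P1), and are associative and commutative for modifications along disjoint sets.
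\item[(P3)] On $\Gr_G=G(F)/G(\cO)$ the bundle $\cP$ is equivariant under a central extension of $G(F)$ by $\Gm$. The extension splits uniquely over $U(F)$ and $U^-(F)$. The torus $T$ acts on $\cP_{t^\mu}$ by the character $-\bar\kappa(\mu,\cdot)$.
\end{itemize}

A sheaf \emph{twisted by} a line bundle is a sheaf on its gerbe of $N$-th roots on which $\mu_N(k)$ acts by $\zeta$. A trivialization of the line bundle identifies twisted sheaves with ordinary ones. Multiplying the trivialization by a unit $\gamma$ changes this identification by the Kummer sheaf $\gamma^*\cL_\zeta$.

\sssec{Standard facts}
Besides the formalism of perverse sheaves \cite{BBD} and the basic geometry of Drinfeld's compactifications \cite{BG}, we use two facts. Write $\Gr_B^\lambda=U(F)t^\lambda$ and $\Gr_{B^-}^\mu=U^-(F)t^\mu$.
\begin{itemize}
\item[(F1)] (\cite{MV}, Section~3; \cite{BFGM}, Section~6.3.) The closure of $\Gr_B^\lambda$ is the union of the $\Gr_B^{\lambda'}$ with $\lambda'\le\lambda$. The intersection $\Gr_B^\lambda\cap\Gr_{B^-}^\mu$ is empty unless $\mu\le\lambda$, and is a point if $\mu=\lambda$. It is of finite type and of dimension at most $\la\lambda-\mu,\check\rho\ra$. If $\lambda-\mu$ is a multiple of a simple coroot, it lies in the affine grassmannian of the corresponding Levi subgroup.
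\item[(F2)] (\cite{R}, Section~2.5.) A local complete intersection (lci) morphism $f$ of relative dimension $r$ has a Gysin map $\gys_f:f^*[2r]\to f^!$. These maps are compatible with composition. For smooth $f$ the Gysin map is the Poincar\'e duality isomorphism. For the inclusion $\{o\}\times Z\to S\times Z$, with $S$ smooth, it is an isomorphism on $L\boxtimes K$ when $L$ is lisse.
\end{itemize}
For stacks we apply (F2) on smooth charts. This suffices, because we only need the resulting maps between perverse sheaves, and these glue.

\section{The local problem}

\ssec{Statement}\label{Sec_local}
Let $\chi:U(F)\to\A^1$ be the character with $\chi(x_{\check\alpha_i}(f))=\on{Res}f\,dt$ for all $i$. Define $\ev:\Gr_B^0\to\A^1$ by $\ev(uG(\cO))=\chi(u)$.

For each $\nu\in\Lambda$ pick a nonzero vector in $\cP_{t^\nu}$. It extends to a $U(F)$-invariant section $s_B^\nu$ over $\Gr_B^\nu$, and to a $U^-(F)$-invariant section $s_{B^-}^\nu$ over $\Gr_{B^-}^\nu$. Define a unit $\gamma^\mu_\lambda$ on $\Gr_B^\lambda\cap\Gr_{B^-}^\mu$ by $s_{B^-}^\mu=\gamma^\mu_\lambda s_B^\lambda$. Put
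$$
\cW^\mu=\ev^*\cL_\psi\otimes(\gamma_0^\mu)^*\cL_\zeta\,[-\la\mu,2\check\rho\ra],\qquad
C(\mu)=\RG_c(\Gr_B^0\cap\Gr_{B^-}^\mu,\cW^\mu).
$$
With this shift the top degree is $0$.

\begin{Def} The form $\varrho$ has the subtop cohomology property if $C(\mu)$ lies in degrees $\le-2$ whenever $\mu<0$ and $-\mu$ is not a simple coroot.
\end{Def}

\begin{Thm}\label{Thm_local}
i) For every $\varrho$ and every $\mu<0$, the complex $C(\mu)$ lies in degrees $\le-1$.\\
ii) The subtop cohomology property holds provided that
\begin{equation}\label{eq_cond}
\delta_j>-\la\alpha_i,\check\alpha_j\ra\quad\text{for all } i\ne j .
\end{equation}
iii) If $\delta_j=2$ and $\la\alpha_i,\check\alpha_j\ra=-3$, then $\HH^{-1}C(-\alpha_i-2\alpha_j)\ne0$.
\end{Thm}

\begin{proof}[Deduction of Theorem B]
Suppose that $\varrho$ is non-degenerate and that (\ref{eq_cond}) fails for $i,j$. Then $m:=-\la\alpha_i,\check\alpha_j\ra\ge\delta_j\ge2$. So $\la\alpha_j,\check\alpha_i\ra=-1$, and (\ref{eq_inv}) gives $\varrho(\alpha_i)=m\varrho(\alpha_j)$. This is not an integer, so $\delta_j\ne m$. Hence $m=3$ and $\delta_j=2$. Now apply ii) and iii).
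\end{proof}

\begin{Rem} Part ii) also contains (\cite{L}, Theorem~1.1.5). Indeed, if (\ref{eq_cond}) fails for $i,j$, then $\lambda=\alpha_i+\delta_j\alpha_j$ violates the property (C) assumed there.
\end{Rem}

\ssec{Reduction to rank one}
Fix a simple coroot $\alpha$, and let $\delta$ be the denominator of $\varrho(\alpha)$. Let $M$ be the corresponding Levi subgroup, and $V$ the unipotent radical of the parabolic $MB^-$. For $\nu\in\Lambda$ put
$$
\Phi_\nu=\Gr_B^0\cap V(F)t^\nu\subset\Gr_B^0\cap\Gr_{B^-}^\nu,\qquad A_\alpha(\nu)=\RG_c(\Phi_\nu,\cW^\nu).
$$
By (F1), $A_\alpha(\nu)=0$ unless $\nu\le0$, and $A_\alpha(0)=\Qlb$.

\begin{Lm}\label{Lm_rank_one}
i) If $\la\nu,\check\alpha\ra<0$, then $A_\alpha(\nu)=0$.\\
ii) There is a distinguished triangle $C'_\alpha(\mu)\to C(\mu)\to A_\alpha(\mu)$, in which $C'_\alpha(\mu)$ is a finite successive extension of the complexes
\begin{equation}\label{eq_piece}
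A_\alpha(\nu)\otimes\Gamma(m,r),\qquad \nu=\mu+r\alpha,\quad r\ge1,\quad m=\la\nu,\check\alpha\ra\ge0 .
\end{equation}
Here
$$
\Gamma(m,r)\iso\begin{cases}
\Qlb\oplus\Qlb[1] & \text{if } r\le m \text{ and } \delta\mid r,\\
\Qlb[1] & \text{if } r=m+1,\\
0 & \text{otherwise.}
\end{cases}
$$
\end{Lm}

\begin{proof}
i) The group $\{x_{\check\alpha}(ct^{-1})\}_{c\in\A^1}$ fixes $t^\nu$, normalizes $V(F)$ and preserves $\Gr_B^0$. So it acts on $\Phi_\nu$. Being unipotent, it acts trivially on $\cP_{t^\nu}$, and therefore preserves $\gamma_0^\nu$. It translates $\ev$ by $c$. Thus the constant complex $A_\alpha(\nu)$ on $\A^1$ is isomorphic to $A_\alpha(\nu)\otimes\cL_\psi$, so it is zero.

ii) Consider the projection $\Gr_{B^-}^\mu\to\Gr_{B^-\cap M}^\mu$, whose fibres are the $V(F)$-orbits. Its base is stratified by
$$
Q_r=\Gr_{B\cap M}^{\mu+r\alpha}\cap\Gr_{B^-\cap M}^\mu,\qquad r\ge0,
$$
and each union $Q_0\cup\dots\cup Q_r$ is closed. The closed point $Q_0=\{t^\mu\}$ contributes $A_\alpha(\mu)$ to $C(\mu)$. Let $C'_\alpha(\mu)$ be the contribution of its complement.

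Let $r\ge1$, $\nu=\mu+r\alpha$ and $m=\la\nu,\check\alpha\ra$. If $f\in F$ has a pole, a computation in $\on{SL}_2$ shows that $x_{\check\alpha}(f)\in x_{-\check\alpha}(f^{-1})\,\alpha(f)\,M(\cO)$. So $Q_r\iso\A^{r-1}\times\Gm$ consists of the points $u_ct^\nu$, where
$$
u_c=x_{\check\alpha}(c_1t^{m-1}+\dots+c_rt^{m-r}),\qquad c_r\ne0 .
$$
Since $u_c$ normalizes $V(F)$ and preserves $\Gr_B^0$, the map $(c,y)\mapsto u_cy$ identifies $Q_r\times\Phi_\nu$ with the part of $\Gr_B^0\cap\Gr_{B^-}^\mu$ lying over $Q_r$. We have
$$
\ev(u_cy)=\chi(u_c)+\ev(y),\qquad \gamma_0^\mu(u_cy)=\gamma_\nu^\mu(u_ct^\nu)\,\gamma_0^\nu(y).
$$
For the second formula, note that $s_{B^-}^\mu$ and $u_cs_{B^-}^\nu$ are both $V(F)$-invariant sections over the orbit $u_cV(F)t^\nu$. So their ratio is constant there, and equals its value $\gamma^\mu_\nu(u_ct^\nu)$ at $u_ct^\nu$.

By the K\"unneth formula, $Q_r$ contributes $A_\alpha(\nu)\otimes\Gamma(m,r)$, where
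$$
\Gamma(m,r)=\RG_c\big(Q_r,\ \chi(u_c)^*\cL_\psi\otimes(\gamma_\nu^\mu)^*\cL_\zeta\big)[2r].
$$
By i) we may assume $m\ge0$. Then $\chi(u_c)=0$ for $r\le m$, and $\chi(u_c)=c_{m+1}$ for $r>m$.

The unit $\gamma_\nu^\mu$ on $\A^{r-1}\times\Gm$ is a constant times $c_r^d$ for some $d\in\ZZ$. The torus $T$ scales $c_r$ by $\check\alpha$, and by (P3) it scales $\gamma^\mu_\nu$ by $\pm\bar\kappa(r\alpha,\cdot)$. So (\ref{eq_inv}) gives
\begin{equation}\label{eq_d}
d=\pm rN\varrho(\alpha).
\end{equation}
Thus $\cL_\zeta^d$ is trivial if and only if $\delta\mid r$.

For $r\le m$ we get $\RG_c(\Gm,\cL_\zeta^d)[2]$. For $r=m+1$ we get $\RG_c(\Gm,\cL_\psi\otimes\cL_\zeta^d)[2]$, which is a line in degree $-1$ for every $d$. For $r>m+1$ the integral along $c_{m+1}\in\A^1$ vanishes.
\end{proof}

\ssec{Proof of Theorem~\ref{Thm_local}}
We use the fact that every $\mu<0$ satisfies $\la\mu,\check\alpha\ra<0$ for some simple coroot $\alpha$. For such an $\alpha$ one has $C(\mu)=C'_\alpha(\mu)$.

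\begin{Lm}\label{Lm_top}
Let $\mu<0$, and let $\alpha$ be any simple coroot. Then $C(\mu)$ and $A_\alpha(\mu)$ lie in degrees $\le-1$, and $\HH^{-1}C(\mu)\to\HH^{-1}A_\alpha(\mu)$ is surjective.
\end{Lm}

\begin{proof}
Use induction on the height of $-\mu$. For any $\alpha$, each complex (\ref{eq_piece}) lies in degrees $\le-1$. For $\nu<0$ this follows from the induction hypothesis, and for $\nu=0$ from the formula for $\Gamma(0,r)$. So $C'_\alpha(\mu)$ lies in degrees $\le-1$ for every $\alpha$. Choosing $\alpha$ with $\la\mu,\check\alpha\ra<0$ gives the bound for $C(\mu)$. The assertions for arbitrary $\alpha$ now follow from the triangle.
\end{proof}

This proves part i).

For ii), suppose that $\HH^{-1}C(\mu)\ne0$, where $-\mu>0$ is not a simple coroot and has minimal height with this property. Choose $\alpha=\alpha_j$ with $\la\mu,\check\alpha\ra<0$. Then one of the complexes (\ref{eq_piece}) has nonzero $\HH^{-1}$. For this complex $\nu\ne0$, since $\nu=0$ would force $r=1$ and $\mu=-\alpha$. Hence
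$$
\HH^{-1}A_\alpha(\nu)\ne0\quad\text{and}\quad\HH^0\Gamma(m,r)\ne0 .
$$
By Lemma~\ref{Lm_top}, the first condition gives $\HH^{-1}C(\nu)\ne0$. By minimality, $\nu=-\alpha_i$ for some $i$. The second condition gives $\delta_j\le r\le m=-\la\alpha_i,\check\alpha_j\ra$. This contradicts (\ref{eq_cond}).

For iii), take $\mu=-\alpha_i-2\alpha_j$ and $\alpha=\alpha_j$. Then $\la\mu,\check\alpha\ra=-1$, and only $r=1,2$ can contribute to $C(\mu)=C'_\alpha(\mu)$. The term $r=1$ involves $\Gamma(1,1)=0$. The term $r=2$ is $A_\alpha(-\alpha_i)\otimes\Gamma(3,2)$. Lemma~\ref{Lm_rank_one} for $\alpha_j$ gives $A_\alpha(-\alpha_i)=C(-\alpha_i)$, and for $\alpha_i$ it gives $C(-\alpha_i)\iso\Qlb[1]$. So $C(\mu)\iso\Qlb[1]\oplus\Qlb[2]$. \qed

\section{The two categories}

\ssec{The twisted Whittaker category}
A point of $\gM_n$ consists of $\bar x\in X^n$, a $G$-torsor $\cF$, and nonzero maps $\kappa:\Omega^{\la\rho,\check\lambda\ra}\to\cV^{\check\lambda}_\cF$ to the bundles associated with the Weyl modules. These maps satisfy the Pl\"ucker relations and may have poles at $\bar x$.

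At a $k$-point, saturating $\kappa$ gives a $B$-torsor $\cF_B$ inducing $\Omega^\rho(-D_+)$. Here $D_+$ is a $\Lambda$-valued divisor, anti-effective off $\bar x$. The bound $D_+\le\sum\lambda_ix_i$ defines a closed algebraic substack $\gM_{n,\le\bar\lambda}$. As usual, each sheaf is supported on such a substack. A point is \emph{good} at a finite set $\Sigma\subset X$ if $\Sigma$ avoids $\bar x$ and $D_+$.

Let $\cH_\Sigma$ classify two points of $\gM_n$, good at $\Sigma$, with an isomorphism between them off $\Sigma$. Denote the projections by $h,h'$. Bounding the poles of the isomorphism exhausts $\cH_\Sigma$ by subgroupoids on which $h$ and $h'$ are fibrations in affine spaces. We always work on one of these. The sum of residues gives $\chi:\cH_\Sigma\to\A^1$, and (P1), (P2) identify $h^*\cP$ with $h'^*\cP$.

The category $\Whit^\kappa_n$ consists of the $\cP$-twisted perverse sheaves $K$ on $\gM_n$ which, for every $\Sigma$, admit an isomorphism
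\begin{equation}\label{eq_equiv}
h'^*K\iso\chi^*\cL_\psi\otimes h^*K .
\end{equation}
It is preserved by Verdier duality, since $h$ and $h'$ are smooth.

For $n=0$, the open substack $\{D_+=0\}$ carries the trivialization (P1) of $\cP$ and the usual map $\ev$ to $\A^1$, with $\ev\circ h'=\ev\circ h+\chi$. The basic object $\cF_\emptyset\in\Whit_0^\kappa$ is the intermediate extension of $\ev^*\cL_\psi$, placed in perverse degree $0$.

The next lemma is well known (cf.\ \cite{FGV}, \cite{G1}).

\begin{Lm}\label{Lm_Whit}
Let $K\in\Whit^\kappa_n$.\\
i) The isomorphism (\ref{eq_equiv}) also exists when $\Sigma$ varies in a family of divisors. It is unique if required to be the identity on the unit section. In particular, it is functorial in $K$ and compatible with composition in the groupoid.\\
ii) The stalk of $K$ vanishes at every point whose divisor $D_+$ is not supported on $\bar x$.
\end{Lm}

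\begin{proof}
i) Regard $h$ as a map to the stack of pairs formed by a divisor in the family and a point good at it. The complex $K'=h'^*K\otimes\chi^*\cL_\psi^{-1}$ is constant on each fibre of $h$. The fibres are affine spaces, so by base change $K'\to h^!h_!K'$ is an isomorphism. Thus $K'$ is a pull-back under $h$, and restriction to the unit section identifies it with $h^*K$. Uniqueness holds because $h^*$ is fully faithful.

ii) Let $y\notin\bar x$ lie in the support of $D_+$. For some $i$ the divisor $E=\la D_+,\check\alpha_i\ra$ is negative at $y$. Pick $y'\in X$ at which the given point is good. By Riemann--Roch there is a section $\omega$ of $\Omega(-E)$ over $X-y'$ which, as a differential form, has a simple pole at $y$ and no other pole on $X-y'$. Then $\on{Res}_{y'}\omega\ne0$.

On the affine curve $X-y'$ the torsor $\cF_B$ is induced from $\Omega^\rho(-D_+)$. So the elements $x_{\check\alpha_i}(c\,\omega)$, $c\in\A^1$, are automorphisms of it. They define a map $\A^1\to\cH_{y'}$ along which $h$ and $h'$ are constant, while $\chi$ is a nonzero linear function. By (\ref{eq_equiv}) the stalk is zero.
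\end{proof}

\ssec{Factorizable sheaves}\label{Sec_FS}
Let $X_n^\mu$ classify $\bar x\in X^n$ and a $\Lambda$-valued divisor $D$ of degree $\mu$ that is anti-effective off $\bar x$. For $n=0$ write $X^\mu$. Pull back $\cP$ under $D\mapsto\Omega^\rho(-D)$. On the locus of disjoint supports, the addition map
$$
\add:(X^{\mu_1}\times X_n^{\mu_2})_{disj}\to X_n^{\mu_1+\mu_2}
$$
is \'etale, and (P2) gives $\add^*\cP\iso\cP\boxtimes\cP$.

Let $\mu=-\sum m_i\alpha_i\le0$, and let $\oX^\mu\subset X^\mu$ be the locus of divisors all of whose coefficients are negative simple coroots. The bundle $\cP$ is canonically trivial on $X^{-\alpha_i}=X$, and hence on $\oX^\mu$. Descend the external product of copies of $\Qlb[1]$ from the complement of the diagonals in $\prod X^{m_i}$ to $\oX^\mu$. By the Koszul sign rule this is the sign local system, in perverse degree $0$. Its twisted intermediate extension to $X^\mu$ is denoted $\cL^\mu_\emptyset$. By construction these sheaves factorize.

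An object of $\FS^\kappa_n$ is a collection of twisted perverse sheaves $\cL^\mu$ on $X^\mu_n$, $\mu\in\Lambda$, with isomorphisms $\add^*\cL^{\mu_1+\mu_2}\iso\cL_\emptyset^{\mu_1}\boxtimes\cL^{\mu_2}$ compatible with refinements of partitions.

\section{Transversality on Zastava spaces}

\ssec{The functor}
Let $\Bunb^\mu_{B^-}$ be Drinfeld's compactification. It classifies a $G$-torsor $\cF$, a $T$-torsor $\cF_T$ of degree $\deg\Omega^\rho-\mu$, and nonzero Pl\"ucker maps $\kappa^-:\cV^{\check\lambda}_\cF\to\cL^{\check\lambda}_{\cF_T}$. Let $\cN$ be the line bundle on it with fibre $\cP_{\cF_T}\otimes\cP_\cF^{-1}$. Over the open substack $\Bun_{B^-}^\mu$ it has a trivialization $\sigma$, given by (P1). Use $\sigma$ to regard the constant perverse sheaf as an $\cN$-twisted sheaf. Its intermediate extension is $\IC_\zeta$.

Fix $\bar\lambda$, and put $\gM=\gM_{n,\le\bar\lambda}$ and $Y=\gM\times\Bunb_{B^-}^\mu$. The compactified Zastava space $\bZ_n^\mu$ is the open part of $\gM\times_{\Bun_G}\Bunb_{B^-}^\mu$ where all the compositions $\kappa^-\kappa$ are nonzero. These compositions give $\cF_T\iso\Omega^\rho(-D)$. We get maps
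$$
\iota:\bZ^\mu_n\to Y,\qquad \bar\pi:\bZ^\mu_n\to X_n^\mu .
$$
Let $\jmath:\cZ_n^\mu\hookrightarrow\bZ_n^\mu$ be the preimage of $\Bun_{B^-}^\mu$, and let $\gp:\cZ_n^\mu\to\gM$ be the projection. For $n=0$ we drop the index $n$, and write $\oZ^\mu\subset\cZ^\mu$ for the locus $\{D_+=0\}$.

For $K\in\Whit^\kappa_n$ supported on $\gM$, put $\cK=K\boxtimes\IC_\zeta$ and
$$
\bar F^\mu(K)=\iota^*\cK[-d_G],\qquad \bFF(K)^\mu=\bar\pi_!\bar F^\mu(K).
$$
Both are twisted by $\cP_{\cF_T}$. The restriction of $\bar F^\mu(K)$ to $\cZ^\mu_n$ is
$$
F^\mu(K)=\gp^*K[r_\mu],\qquad r_\mu=\dim\Bun^\mu_{B^-}-d_G .
$$

\sssec{Geometry}\label{Sec_geom}
We recall the standard picture (\cite{BFGM}, \cite{G1}). At a $k$-point $z\in\bZ^\mu_n$, saturating $\kappa^-$ gives a $B^-$-torsor $\cF_{B^-}$ inducing $\Omega^\rho(-D_-)$, and
$$
D\le D_-\le D_+\le\textstyle\sum\lambda_ix_i .
$$
So $\bZ^\mu_n$ meets only finitely many strata of $\gM$ and is of finite type.

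Off $\bar x$ and $D$, the structures $\kappa$ and $\kappa^-$ are transverse and identify $\cF$ with $\cE$. Hence $\bZ_n^\mu$ is a closed subscheme of the Beilinson--Drinfeld grassmannian of modifications of $\cE$ along $\bar x\cup D$, cut out by the regularity of $\kappa$ and $\kappa^-$. This has three consequences.
\begin{itemize}
\item The map $\bar\pi$ is proper.
\item Over $(X^{\mu_1}\times X_n^{\mu_2})_{disj}$, the operation $\star$ identifies $\bZ^{\mu_1}\times\bZ_n^{\mu_2}$ with the pull-back of $\bZ_n^{\mu_1+\mu_2}$. The same holds for the open parts $\cZ$.
\item The points with given $\bar x$, $D$, $D_+=\sum\lambda_yy$ and $D_-=\sum\nu_yy$ form the scheme $\prod_y\Gr_B^{\lambda_y}\cap\Gr_{B^-}^{\nu_y}$.
\end{itemize}

The \emph{leaf} of $z$ is the locally closed substack $Y_z\subset Y$ of pairs having the same $\bar x$, the same $D_+$, and the same defect $D_--D$ of $\kappa^-$ as $\iota(z)$. It is the product of a fibre of $\Bun_B\to\Bun_T$ and a component of $\Bun_{B^-}$. So it is smooth, with tangent space $\HH^1(X,\ga)$ at $\iota(z)$, where
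$$
\ga=\mathfrak u_{\cF_B}\oplus\mathfrak b^-_{\cF_{B^-}} .
$$
By Riemann--Roch,
\begin{equation}\label{eq_leaf}
\dim Y_z=d_G+\la\deg(D_+-D_-),2\check\rho\ra .
\end{equation}

Here is the main result of this section.

\begin{Pp}\label{Pp_trans}
Let $K\in\Whit_n^\kappa$.\\
i) The complex $F^\mu(K)$ is perverse, and $\bar F^\mu(K)=\jmath_{!*}F^\mu(K)$.\\
ii) The map $\gp$ is lci, and $\gys_\gp$ is an isomorphism on $K$. Hence $\bar F^\mu$ and $\bFF$ commute with Verdier duality.\\
iii) For $z\in\bZ^\mu_n(k)$, the stalks of $\cK$ are all isomorphic on some neighbourhood of $\iota(z)$ in $Y_z$.
\end{Pp}

\ssec{Moving the two factors}
Fix $z\in\bZ_n^\mu(k)$, and let $X^\circ$ be the complement of $\bar x$ and $D$. Over $X^\circ$ the map $\ga\to\fg_\cF=\fg_\cE$ is an isomorphism. So its cokernel is torsion, and
\begin{equation}\label{eq_surj}
\HH^1(X,\ga)\to\HH^1(X,\fg_\cF)\quad\text{is surjective.}
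\end{equation}

Fix a basis of $\fg$ made of root vectors and a basis of $\Lambda$. Let $e$ belong to this basis and let $y\in X^\circ$. Choose a coordinate $t$ at $y$ and a trivialization of $\Omega^\rho$ near $y$. The polar part $e/t$ defines a class $[e,y]\in\HH^1(X,\ga)$.

By Serre duality, a nonzero linear form on $\HH^1(X,\ga)$ is a nonzero section of $\ga^*\otimes\Omega$. So for some $e$ it is nonzero on $[e,y]$ for all but finitely many $y$. We can therefore choose finitely many classes $[e_l,y_l]$, \emph{with distinct points $y_l$}, that span $\HH^1(X,\ga)$.

For each $l$ define a pointed curve $S_l$ and a family of modifications of $\cE$, trivial at the base point.
\begin{itemize}
\item If $e_l$ is the root vector for $\check\beta$, let $S_l=\A^1$, with base point $0$. For $s_l\in S_l$, reglue $\cE$ at $y_l$ by $x_{\check\beta}(s_l/t)$.
\item If $e_l\in\Lambda$, let $S_l=X$, with base point $y_l$. For $s_l\in S_l$, take the torsor induced from $\Omega^\rho(e_ly_l-e_ls_l)$.
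\end{itemize}
Let $S=\prod S_l$, with base point $o$. For $s$ near $o$, let $\cE^+(s)$ combine the modifications attached to positive roots, and let $\cE^-(s)$ combine the others. Then $\cE^+(s)$ is a $B$-torsor inducing $\Omega^\rho$, and $\cE^-(s)$ is a $B^-$-torsor.

Let $O\subset S\times\bZ_n^\mu$ be the open neighbourhood of $(o,z)$ on which the modifications take place along sets that are disjoint from each other, from $\bar x$ and from $D$. For $(s,z')\in O$ write $\iota(z')=(\pM,\pB)$, and define
$$
a=(a_1,a_2):O\to Y,\qquad a(s,z')=\big(\pM\star\cE^+(s),\ \pB\star\cE^-(s)\big).
$$
Thus $a(o,\cdot)=\iota$. The map $a(\cdot,z)$ takes values in $Y_z$. Its differential at $o$ sends the coordinate vectors to the classes $\pm[e_l,y_l]$, so
\begin{equation}\label{eq_leafsmooth}
a(\cdot,z)\ \text{is smooth at $o$ as a map to}\ Y_z .
\end{equation}

\begin{Lm}\label{Lm_smooth}
The map $a$ is smooth at $(o,z)$, of relative dimension $\dim S-d_G$.
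\end{Lm}

\begin{proof}
We check the infinitesimal lifting criterion. Let $R$ be a local Artin $k$-algebra with residue field $k$ and maximal ideal $\mathfrak m$. Let $J$ be an ideal with $\mathfrak mJ=0$, and put $R_0=R/J$. Suppose given $(s_0,z_0)\in O(R_0)$ deforming $(o,z)$, and a lift $(\pM,\pB)\in Y(R)$ of $a(s_0,z_0)$.

Choose any lift $s\in S(R)$ of $s_0$. Since $s$ is infinitesimally close to $o$, the $l$-th modification is a regluing at $y_l$ by a loop $g_l(s)\in G(R((t)))$. This loop is $x_{\check\beta}(s_l/t)$ or $e_l(1-t(s_l)/t)^{\pm1}$. In both cases:
\begin{itemize}
\item[(a)] $g_l(s)\equiv1$ modulo $\mathfrak m$, so $g_l(s)$ commutes with every loop that is $\equiv1$ modulo $J$;
\item[(b)] changing $s_l$ by $\epsilon\in J$ multiplies $g_l(s)$ by $1\pm\epsilon e_l/t$.
\end{itemize}

On the formal disc at $y_l$, the point $\pM$ is a $U$-torsor (twisted by $\Omega^\rho$) and $\pB$ is a $B^-$-torsor. Modulo $J$ these torsors are trivialized, by the construction of $a(s_0,z_0)$. Lift the trivializations to $R$. Now undo the modifications: reglue $\pM$ by $g_l(s)^{-1}$ at the points $y_l$ attached to positive roots, and reglue $\pB$ by $g_l(s)^{-1}$ at the other points $y_l$. This gives a lift $(\pM',\pB')\in Y(R)$ of $\iota(z_0)$.

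The $G$-torsors underlying $\pM'$ and $\pB'$ are two lifts of the same torsor over $R_0$. So they differ by a class in $\HH^1(X,\fg_\cF)\otimes J$. By (b), changing $s_l$ by $\epsilon$ adds to this class the image of $\pm[e_l,y_l]\otimes\epsilon$. By (\ref{eq_surj}) we can choose $s$ so that the class vanishes.

An isomorphism of the two $G$-torsors lifting the identity then turns $(\pM',\pB')$ into a point $z_1\in\bZ_n^\mu(R)$ lifting $z_0$. The canonical trivialization of $z_1$ at $y_l$ differs from the one used above by a loop $\equiv1$ modulo $J$. By (a), this does not affect the regluing. Hence $a(s,z_1)\iso(\pM,\pB)$, compatibly with the given isomorphism over $R_0$. This proves smoothness.

Finally, take $R=k[\epsilon]/\epsilon^2$ and $R_0=k$. The solutions just described are given by a vector in the kernel of the surjection $T_oS\to\HH^1(X,\fg_\cF)$, together with a point of a torsor under $\HH^0(X,\fg_\cF)$. So they form a space of dimension $\dim S-d_G$.
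\end{proof}

\ssec{Proof of Proposition~\ref{Pp_trans}}
The assertions are local near $z$. Shrink $O$ so that $a$ is smooth of relative dimension $\dim S-d_G$. Put
$$
O^\circ=O\cap(S\times\cZ_n^\mu)=a^{-1}(\gM\times\Bun^\mu_{B^-}).
$$

First we compare the twistings. By (P1) and (P2), $a_1^*\cP$ is the pull-back of $\cP$ under the projection $O\to\bZ_n^\mu\to\gM$. By (\ref{eq_equiv}), $a_1^*K$ is the pull-back of $K$ tensored with the rank one local system $L$ on $S$ given by $s\mapsto(\cL_\psi)_{\ev(\cE^+(s))}$.

Similarly, (P2) gives $\cN_{\pB\star\cE^-(s)}\iso\cN_\pB\otimes\cN_{\cE^-(s)}$, compatibly with $\sigma$ wherever $\sigma$ is defined. The last factor is trivialized by $\sigma$, because $\cE^-(s)$ is a genuine $B^-$-torsor. So $a_2^*\cN$ is pulled back from $\bZ_n^\mu$, and over $O^\circ$ this identification preserves $\sigma$.

Together these give an isomorphism over $O^\circ$,
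\begin{equation}\label{eq_product}
a^*\cK[\dim S-d_G]\iso L[\dim S]\boxtimes F^\mu(K),
\end{equation}
with respect to an identification of twistings that is defined on all of $O$.

The sheaf $\cK$ is perverse and is the intermediate extension from $\gM\times\Bun_{B^-}^\mu$. Since $a$ is smooth, the left side of (\ref{eq_product}) is perverse on $O$ and is the intermediate extension from $O^\circ$. The projection $O\to\bZ^\mu_n$ is smooth too. It follows that $F^\mu(K)$ is perverse near $z$, and that on $O$
\begin{equation}\label{eq_product2}
a^*\cK[\dim S-d_G]\iso L[\dim S]\boxtimes\jmath_{!*}F^\mu(K).
\end{equation}
Restricting (\ref{eq_product2}) to $s=o$ proves i). Restricting it to $S\times\{z\}$ and using (\ref{eq_leafsmooth}) proves iii).

For ii), note that $\gp$ is locally the inclusion of $\{s=o\}$ into $O^\circ$, followed by the smooth map $a_1:O^\circ\to\gM$. So $\gp$ is lci of relative dimension $r_\mu$. Since $a_1^*K\iso L\boxtimes\gp^*K$, (F2) shows that $\gys_\gp$ is an isomorphism on $K$. Applied to $\DD K$, this gives $F^\mu(\DD K)\iso\DD F^\mu(K)$. Both $\jmath_{!*}$ and the proper direct image $\bar\pi_!$ commute with duality. \qed

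\section{Proof of Theorem A}

\ssec{Factorization}
Put $\cA^\mu=\bFF(\cF_\emptyset)^\mu$.

\begin{Pp}\label{Pp_fact}
Let $K\in\Whit_n^\kappa$ and $\mu=\mu_1+\mu_2$ with $\mu_1\le0$. There are isomorphisms
$$
\add^*\bFF(K)^\mu\iso\cA^{\mu_1}\boxtimes\bFF(K)^{\mu_2},
$$
functorial in $K$, compatible with refinements of partitions, and compatible with the duality of Proposition~\ref{Pp_trans}. For $K=\cF_\emptyset$ they are symmetric in $\mu_1,\mu_2$.
\end{Pp}

\begin{proof}
By the K\"unneth formula, it suffices to identify the pull-back of $\bar F^\mu(K)$ to $(\bZ^{\mu_1}\times\bZ_n^{\mu_2})_{disj}$ with $\bar F^{\mu_1}(\cF_\emptyset)\boxtimes\bar F^{\mu_2}(K)$. By Proposition~\ref{Pp_trans}, both are intermediate extensions from $(\cZ^{\mu_1}\times\cZ_n^{\mu_2})_{disj}$. There, by Lemma~\ref{Lm_Whit} ii), both are extensions by zero from
$$
W=(\oZ^{\mu_1}\times\cZ_n^{\mu_2})_{disj}.
$$
So the isomorphism can be constructed, and its compatibilities checked, over $W$.

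A point $z_1\in\oZ^{\mu_1}$ is a modification of $\cE$ as a $B$-torsor inducing $\Omega^\rho$. Hence
$$
g(z_1,z_2)=\big(\gp(z_2),\ \gp(z_2)\star z_1\big)
$$
defines a map from $W$ to the family of groupoids $\cH$ over $X^{\mu_1}$, and $\chi\circ g=\ev(z_1)$. Pull back (\ref{eq_equiv}) under $g$, using Lemma~\ref{Lm_Whit} i). This is the required isomorphism. The twistings agree by (P1) and (P2). The shifts agree because $r_\mu-r_{\mu_2}=-\la\mu_1,2\check\rho\ra$, which by (\ref{eq_leaf}) is the shift of the local system $F^{\mu_1}(\cF_\emptyset)$ on $\oZ^{\mu_1}$.

Functoriality and compatibility with refinements follow from Lemma~\ref{Lm_Whit} i). For $K=\cF_\emptyset$, the isomorphism expresses the identity $\ev(z_1\star z_2)=\ev(z_1)+\ev(z_2)$, and the shifts are even. So it is symmetric.

It remains to check duality. The scheme $\oZ^{\mu_1}$ is smooth by Lemma~\ref{Lm_smooth}. As maps to $\gM$, each of $hg$ and $h'g$ is a smooth map followed by $\gp$. Since $h$ is smooth, $g$ is lci. By (F2), the duality isomorphisms on the two sides are given by $\gys_g\circ\gys_h$ and $\gys_g\circ\gys_{h'}$. Now dualize (\ref{eq_equiv}) for $K$ by means of $\gys_h$ and $\gys_{h'}$. The result is the identity on the unit section, so by uniqueness it is (\ref{eq_equiv}) for $\DD K$. The compatibility follows from the naturality of $\gys_g$.
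\end{proof}

\ssec{An estimate}\label{Sec_est}
We consider two kinds of locally closed subschemes $V\subset X^\mu_n$.
\begin{itemize}
\item[(1)] Fix a surjection $\eta:\{1,\dots,n\}\to I$ and coweights $(\mu_c)_{c\in I}$ with sum $\mu$. Then $V$ classifies distinct points $(y_c)_{c\in I}$, with $x_i=y_{\eta(i)}$ and $D=\sum\mu_cy_c$.
\item[(2)] For $n=0$ and $\mu<0$, $V=X$ is the main diagonal $\{D=\mu y\}$.
\end{itemize}
In both cases, stratify $\bar\pi^{-1}(V)$ by the coefficients of $D_+$ and $D_-$. There are finitely many strata. Call a stratum a \emph{boundary} stratum if $D_-\ne D$ on it.

\begin{Lm}\label{Lm_est}
Let $\cS$ be any stratum in case (1), or a boundary stratum in case (2). Then $\bar\pi_!(\bar F^\mu(K)|_\cS)$ lies in perverse degrees $\le0$ on $V$. For a boundary stratum it lies in perverse degrees $\le-1$.
\end{Lm}

\begin{proof}
Put $e=\la\deg(D_+-D_-),\check\rho\ra$. By Section~\ref{Sec_geom} and (F1), the fibres of $\cS\to V$ have dimension $\le e$. All points of $\cS$ over a given $v\in V$ have the same leaf $Y_v$, of dimension $d_G+2e$ by (\ref{eq_leaf}). The leaf determines $v$: in case (1) through $\bar x$, and in case (2) through the defect of $\kappa^-$. So the $Y_v$ are the fibres over $V$ of a locally closed substack of $Y$.

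Let $\cH^r$ be the $r$-th ordinary cohomology sheaf of $\bar F^\mu(K)|_\cS$, and let $V_r\subset V$ be the image of the set where its stalk is nonzero. For $v\in V_r$, Proposition~\ref{Pp_trans} iii) shows that the cohomology sheaf of $\cK$ in degree $r-d_G$ is nonzero on a nonempty open subset of $Y_v$. Since $\cK$ is perverse,
$$
\dim V_r+d_G+2e\le d_G-r .
$$
For a boundary stratum the inequality is strict, because $\cK$ is an intermediate extension from $\gM\times\Bun^\mu_{B^-}$.

The sheaf $\on{R}^q\bar\pi_!\cH^r$ vanishes for $q>2e$, and is zero off $V_r$. For $q\le2e$ we have $\dim V_r\le-r-2e\le-(r+q)$, with strict inequality for a boundary stratum. These are the required support conditions.
\end{proof}

\begin{Lm}\label{Lm_diag}
For $\mu<0$, the $*$-restriction of $\cA^\mu$ to the main diagonal lies in perverse degrees $\le0$. If $C(\mu)$ lies in degrees $\le-2$, this restriction lies in perverse degrees $\le-1$.
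\end{Lm}

\begin{proof}
The boundary strata contribute in perverse degrees $\le-1$, by Lemma~\ref{Lm_est}. The strata with $D_+\ne0$ contribute nothing, by Lemma~\ref{Lm_Whit} ii). The remaining stratum has fibres $\Gr_B^0\cap\Gr_{B^-}^\mu$. On such a fibre, the trivializations (P1) for $B$ and for $B^-$ are $s_B^0$ and $s^\mu_{B^-}$, up to constants. So $\bar F^\mu(\cF_\emptyset)$ restricts to $\cW^\mu$, and the contribution of this stratum is a complex on the curve $X$ with stalks $C(\mu)$. Apply Theorem~\ref{Thm_local} i) for the first assertion, and the hypothesis for the second.
\end{proof}

\ssec{Exactness}
We prove Theorem~A i). Duality is Proposition~\ref{Pp_trans} ii). So it suffices to show that $\bFF(K)^\mu$ lies in perverse degrees $\le0$ for all $K\in\Whit_n^\kappa$.

First take $K=\cF_\emptyset$, and use induction on the height of $-\mu$. One has $\cA^0=\Qlb$. The complement of the main diagonal in $X^\mu$ is covered by the \'etale maps $\add$ with $\mu_1,\mu_2<0$. There the claim follows from Proposition~\ref{Pp_fact} and the induction hypothesis. On the diagonal it is Lemma~\ref{Lm_diag}.

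For general $K$, the complex $\bFF(K)^\mu$ is supported on the locus $D\le\sum\lambda_ix_i$. Use induction on the height of $\sum\lambda_i-\mu$. The open set where $D$ is not supported on $\bar x$ is covered by the maps $\add$ with $\mu_1<0$. There we apply Proposition~\ref{Pp_fact}, the previous case, and the induction hypothesis. The closed complement is a finite union of subschemes $V$ of type (1), and there we apply Lemma~\ref{Lm_est}. \qed

\ssec{The basic object}\label{Sec_simple}
Assume now that $\varrho$ is non-degenerate and has the subtop cohomology property. By Theorem~B, the property also holds after inverting $\psi$ and $\zeta$.

\begin{Pp}\label{Pp_vac}
There are isomorphisms $\cA^\mu\iso\cL^\mu_\emptyset$ for $\mu\le0$, compatible with factorization.
\end{Pp}

\begin{proof}
Let $\alpha$ be a simple coroot. By (F1), the map $(\bar\pi,\ev)$ identifies the reduced locus $\{D_+=0\}\subset\bZ^{-\alpha}$ with $X\times\A^1$. The inverse sends $(y,c)$ to $\cE$ reglued at $y$ by $x_{\check\alpha}(\omega)$, where $\omega$ has a simple pole with residue $c$. The open part $\oZ^{-\alpha}$ is $X\times\Gm$. The sheaf $\bar F^{-\alpha}(\cF_\emptyset)$ vanishes off $X\times\A^1$, by Lemma~\ref{Lm_Whit} ii).

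On $X\times\Gm$ the two trivializations of $\cP$ differ by a unit. As $X$ is projective, this unit is a constant times $c^d$. By (\ref{eq_d}), $d=\pm N\varrho(\alpha)$, so $\cL_\zeta^d$ is nontrivial. By Proposition~\ref{Pp_trans} i), $\bar F^{-\alpha}(\cF_\emptyset)$ is therefore the extension by zero of $\Qlb\boxtimes(\cL_\psi\otimes\cL_\zeta^d)[2]$. So $\cA^{-\alpha}$ is the constant sheaf on $X$ with fibre the line $\HH^1_c(\Gm,\cL_\psi\otimes\cL_\zeta^d)$, placed in degree $-1$. Trivialize this line for each $\alpha$.

By Proposition~\ref{Pp_fact}, the restriction of $\cA^\mu$ to $\oX^\mu$ is the descent of the external product of copies of the sheaves $\cA^{-\alpha_i}\iso\Qlb[1]$. This is how $\cL_\emptyset^\mu$ was defined in Section~\ref{Sec_FS}. We obtain isomorphisms over the schemes $\oX^\mu$, compatible with factorization.

It remains to show that the perverse sheaf $\cA^\mu$ is the intermediate extension from $\oX^\mu$. We may assume that $\mu<0$ and that $-\mu$ is not a simple coroot. Off the main diagonal the claim follows from factorization, by induction on the height. By Lemma~\ref{Lm_diag} and the subtop cohomology property, $\cA^\mu$ has no nonzero quotient supported on the diagonal. By duality, it has no nonzero subobject supported there either.
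\end{proof}

\begin{proof}[Proof of Theorem A ii)]
By part i), the complexes $\bFF(K)^\mu$ are perverse and depend exactly on $K$. Propositions~\ref{Pp_fact} and \ref{Pp_vac} make them into an object of $\FS^\kappa_n$, functorially in $K$.

For $(\psi^{-1},\zeta^{-1})$, choose the trivializations of the lines $\HH^1_c$ dual to those chosen for $(\psi,\zeta)$. Then Proposition~\ref{Pp_vac} is compatible with duality in the degrees $-\alpha_i$, and hence in all degrees by factorization. By Proposition~\ref{Pp_fact}, the isomorphisms $\bFF(\DD K)^\mu\iso\DD\bFF(K)^\mu$ then form an isomorphism of factorizable sheaves.
\end{proof}

\begin{Rem}\label{Rem_degenerate}
Suppose $\varrho(\alpha)\in\ZZ$ for a simple coroot $\alpha$. In the computation above the intermediate extension is then $\Qlb\boxtimes\cL_\psi[2]$ on $X\times\A^1$. So $\cA^{-\alpha}=0$ while $\cA^0=\Qlb$, and $\bFF(\cF_\emptyset)$ is not an object of $\FS^\kappa_0$. For $G=\on{SL}_2$ the subtop cohomology property holds for every $\varrho$, by Theorem~\ref{Thm_local} ii). Thus non-degeneracy is needed as a separate hypothesis in Theorem~A ii).
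\end{Rem}

\end{document}
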